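# Bismut Ricci flat homogeneous spaces and the generalized Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which compact simply connected manifolds, and which cohomology classes on them, carry homogeneous Bismut Ricci flat structures. For every $G/K$ with $G$ compact semisimple and $K$ connected, and every class in $H^3(G/K,\mathbb R)$, we give a necessary and sufficient topological condition for all invariant generalized Ricci flows in the class to exist for all time. As an application, we construct compact simply connected strong HKT manifolds that are not homotopy equivalent to a product of a Lie group and a hyperkähler manifold.

## 1. Introduction

A *pair* $(g,H)$ consists of a Riemannian metric and a closed 3-form. It is *Bismut Ricci flat* (BRF) if $\mathrm{Rc}=\frac14H^2$ and $d^*H=0$. Equivalently, the Bismut connections $\nabla^\pm=\nabla\pm\frac12H$ are Ricci flat. On a closed manifold, BRF pairs are the fixed points of the generalized Ricci flow
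$$\dot g=-2\mathrm{Rc}+\tfrac12H^2,\qquad \dot H=-dd^*H. \tag{1}$$
The flow preserves $[H]$. We write $S=\mathrm{scal}-\frac1{12}|H|^2$.

Throughout, $G/K$ denotes an almost effective homogeneous space with $G$ compact, connected and semisimple, and $K$ connected. Lauret and Will [LW1, Prop. 4.1] identified $H^3(G/K,\mathbb R)$ with the space of invariant symmetric bilinear forms $Q$ on $\mathfrak g$ that vanish on $\mathfrak k\times\mathfrak k$. We call $Q$ the *level* of the class, and we call the class *nondegenerate* if $Q$ is. In that case $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$, where $\pm Q$ is positive definite on the ideal $\mathfrak g_\pm$.

### Previous results

- Homogeneous Ricci flat metrics are flat [AK]. Podestà and Raffero [PR1, PR2] showed that the analogue for BRF pairs fails.
- Lauret and Will [LW2] found a BRF pair on $G/K$ when $G$ has two simple factors and $G/K$ has a nondegenerate class, under an assumption on the isotropy representation. They left the case of more factors open. Gutiérrez [Gu] studied stability within a subfamily of metrics.
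- Fusi, Lafuente and Stanfield [FLS2] proved local stability of the standard pairs on compact semisimple groups, and found unstable nonstandard ones.
- The strongest results are due to Chen, Yu, Chen and Ni [CYCN]. For **$K$ trivial and $Q$ definite**, they classified the invariant BRF pairs and proved that every invariant flow converges.

If $\dim K>0$, no class is definite. We treat all $K$ and all classes.

### New results

**Theorem A (existence and structure).**

1. Every nondegenerate class on $G/K$ contains an explicit invariant BRF pair, which we call *canonical*.
2. Conversely, the universal cover of any homogeneous BRF manifold is a product $\mathbb R^k\times G/K$, with $H$ pulled back from $G/K$. Here $G$ can be chosen so that it preserves the pair, $[H]$ is nondegenerate, and $\mathfrak g_\pm$ acts by $\nabla^\pm$-parallel vector fields. The pair on $G/K$ is then one of the pairs $(g_D,H_D)$ of Section 3 for which the algebraic expression (10) vanishes.

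So a compact simply connected manifold has a homogeneous BRF pair if and only if it is a quotient $(G_+\times G_-)/K$, where $G_\pm$ are compact semisimple groups with bi-invariant metrics inducing the same metric on $K$. Part 2 is the form that the theorem of [AK] takes with torsion: the $\nabla^+$-parallel and $\nabla^-$-parallel fields together span the tangent bundle of the universal cover.

**Theorem B (the flow).** For any class $a\in H^3(G/K,\mathbb R)$, the following are equivalent.

- (a) Every invariant solution of (1) with $[H]=a$ exists for all $t\ge0$.
- (b) $S$ is bounded above on the invariant pairs with $[H]=a$.
- (c) If $a$ is pulled back from $G/L$, with $L\supset K$ closed and connected, then $L/K$ is a torus or a point.

If no subalgebra $\mathfrak l\supsetneq\mathfrak k$ satisfies $Q|_{\mathfrak l\times\mathfrak l}=0$, then every invariant solution in the class converges smoothly to a BRF pair.

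On a group, (c) says that $a$ pulls back nontrivially under every nontrivial homomorphism $SU(2)\to G$. This holds off finitely many hyperplanes. The last assertion contains the convergence theorem of [CYCN].

**Corollary C.** Let $G$ have two simple factors $G_1,G_2$, and let $\dim K>0$. Then $G/K$ has an invariant BRF pair if and only if it has a nondegenerate class. Suppose it does, and that the isotropy representations of the spaces $G_i/\pi_i(K)$ have no common irreducible summand. Then each nonzero class contains exactly one invariant BRF pair. This pair maximizes $S$ in its class and attracts every invariant flow in the class.

A *strong HKT* structure is a hyperhermitian structure whose three Bismut connections coincide and have closed torsion. To my knowledge, all previously known compact simply connected examples are products of Lie groups and hyperkähler manifolds; see [BFGV, HE]. A *Bismut Hermitian–Einstein* (BHE) metric is a pluriclosed metric with zero Bismut Ricci form.

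**Theorem D.**

1. For $2\le q\le 2p$, the compact simply connected manifold
$$M_{p,q}=\big(SU(2p+1)\times SU(q+2)\big)/SU(q)$$
has a strong HKT structure that is not Bismut flat. It is not homotopy equivalent to a product of a compact Lie group and a compact hyperkähler manifold.
2. In every complex dimension $n\geq4$ there is a compact simply connected BHE manifold whose metric is homogeneous and not Bismut flat.

The smallest example in part 1 has real dimension 20. The complex structures are not invariant under the transitive group, so the rigidity results of [La, HE] do not apply. Inhomogeneous non-flat BHE threefolds are known [PR3].

**Credit for methods.** Lemma 1 and its two uses, splitting Killing fields and producing a monotone energy, appear for Lie groups in [CYCN]. In physics, canonical pairs occur as the sigma models of [GMM], and families like $(g_D,H_D)$ occur as $\lambda$-deformations [GeS]. The equivalence of (b) and (c) is modelled on [WZ], and the use of the Łojasiewicz inequality near toral subalgebras follows [Bö]. Theorem D uses Joyce's hypercomplex structures [J] and is suggested by the coset models of [KS].

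We do not enumerate the zeros of (10) in general, and we do not claim convergence under (c) alone.

## 2. Preliminaries

We use full tensor norms, so $|H|^2=\sum H_{ijk}^2$ and $H^2(U,U)=|\iota_UH|^2$. Vector fields are identified with 1-forms by $g$. Put
$$R^\pm(A,B,C,E)=g(R^\pm(A,B)C,E),\qquad \mathrm{Rc}^+(B,C)=\sum_iR^+(e_i,B,C,e_i),$$
and $F=\mathrm{Rc}-\frac14H^2$. We use the standard identities [GS, Ch. 3]
$$\mathrm{Rc}^+=F-\tfrac12d^*H,\qquad R^+(A,B,C,E)=R^-(C,E,A,B). \tag{2}$$
The definition $\nabla^\pm_UV=\nabla_UV\pm\frac12H(U,V,\cdot)$ gives
$$\nabla^+_UV-\nabla^-_VU=[U,V],\qquad \nabla^\pm U=0\iff U\text{ is Killing and }dU=\pm\iota_UH. \tag{3}$$

We also use two classical theorems.

- *Cheeger–Gromoll* [CG]: a simply connected homogeneous space with $\mathrm{Rc}\ge0$ is the product of a Euclidean space and a compact one, and its isometry group splits accordingly.
- *Łojasiewicz* [Ło]: near any point $x$, an analytic function satisfies $|\nabla f|\ge c|f-f(x)|^\theta$ for some $c>0$ and $0<\theta<1$.

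**Lemma 1.** Let $(g,H)$ be a pair on a closed manifold. Let $U$ be Killing, and let $\xi$ be a coclosed 1-form with $d\xi=\iota_UH$. Then
$$\int F(U,U)-F(\xi,\xi)-d^*H(U,\xi)=\int|\mathrm{Sym}\nabla\xi|^2+\tfrac14|dU-\iota_\xi H|^2. \tag{4}$$

*Proof.* For coclosed $\eta$, Bochner's formula reads $\int\mathrm{Rc}(\eta,\eta)=\int\frac14|d\eta|^2-|\mathrm{Sym}\nabla\eta|^2$. Hence
$$\int F(U,U)=\tfrac14\int|dU|^2-|d\xi|^2,\qquad \int F(\xi,\xi)=\int\tfrac14|d\xi|^2-|\mathrm{Sym}\nabla\xi|^2-\tfrac14|\iota_\xi H|^2.$$
Moreover,
$$\int d^*H(U,\xi)=\tfrac16\int\langle H,d(U\wedge\xi)\rangle=\tfrac12\int\langle\iota_\xi H,dU\rangle-|d\xi|^2.$$
Combining these gives (4). ∎

### The level

Regard $\mathfrak g$ as a Lie algebra of vector fields on $M=G/K$, with base point $o$. Note that $b_1(M)=0$. Let $(g,H)$ be invariant.

Since $\iota_{[U,V]}H=d\iota_U\iota_VH$ and $\mathfrak g=[\mathfrak g,\mathfrak g]$, each $\iota_UH$ is exact. Let $\xi_U$ be its unique coclosed primitive. By uniqueness $\xi$ is equivariant, so $\mathcal L_V\xi_U=\xi_{[V,U]}$. Cartan's formula then gives $d(\xi_U(U))=0$. Therefore
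$$Q(U,U):=\xi_U(U)$$
is an invariant quadratic form on $\mathfrak g$, and it vanishes on $\mathfrak k$.

Any other equivariant primitive $\xi_U+d\phi_U$ gives the same $Q$, because the constant $U\phi_U$ vanishes at a maximum of $\phi_U$. For $H+db$ with $b$ invariant, one may use $\xi_U-\iota_Ub$. So $Q$ depends only on $[H]$, and it is unchanged under equivariant pullback.

On $G$, the Cartan form of $Q$ has the primitives $Q(U,\cdot)$, for $U$ right-invariant. The form $H_Q$ of [LW1] pulls back to this Cartan form plus an exact form. Hence the $Q$ just defined is the level of Section 1.

Expanding $d\xi_U(V,W)$ and using equivariance gives
$$H(U,V,W)=2Q([U,V],W)-\xi_{[U,V]}(W)-\xi_{[V,W]}(U)-\xi_{[W,U]}(V). \tag{5}$$
Call $(E_1,E_2,E_3)$ a *triple* if $[E_1,E_2]=E_3$ and cyclically. For a triple in $\mathfrak g$, (5) gives
$$H(E_1,E_2,E_3)=-Q(E_1,E_1). \tag{6}$$

Triples persist under deformation of the bracket (compare [Ri]).

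**Lemma 2.** If Lie brackets $\mu_n$ on a finite-dimensional vector space converge to $\mu$, then every $\mu$-triple is a limit of $\mu_n$-triples.

*Proof.* View the triple as a homomorphism $\sigma$ from $\mathfrak{su}(2)$, and put $\Phi(\mu,\sigma)=\mu(\sigma\cdot,\sigma\cdot)-\sigma[\cdot,\cdot]$. The $\sigma$-derivative of $\Phi$ is the Chevalley–Eilenberg differential $\delta$. By Whitehead's lemma its image is the space $Z^2$ of cocycles.

Choose a complement $C'$ of $Z^2$ in the 2-cochains. The implicit function theorem gives $\sigma_n\to\sigma$ with $\Phi_n=\Phi(\mu_n,\sigma_n)\in C'$. The Jacobi identity gives $\delta_n\Phi_n=0$, where $\delta_n$ is defined like $\delta$ using $\mu_n(\sigma_n\cdot,\cdot)$. Since $\delta_n\to\delta$ and $\delta$ is injective on $C'$, we get $\Phi_n=0$ for large $n$. ∎

## 3. Proof of Theorem A

### 3.1 The pairs $(g_D,H_D)$

Let $Q$ be nondegenerate, and let $\langle\cdot,\cdot\rangle$ equal $\pm Q$ on $\mathfrak g_\pm$. In this section the letters $X$ and $Y$ denote elements of $\mathfrak g_+$ and $\mathfrak g_-$ respectively.

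For $Z=Z_++Z_-\in\mathfrak k$ we have $|Z_+|=|Z_-|$. So $\mathfrak k$ projects isomorphically onto subalgebras $\mathfrak k_\pm\subset\mathfrak g_\pm$. Let $\mathfrak m_\pm$ be their orthogonal complements.

Let $\mathcal B$ be the set of $K$-equivariant linear maps $D:\mathfrak g_-\to\mathfrak g_+$ such that
$$DZ_-=Z_+\ \ (Z\in\mathfrak k),\qquad D\mathfrak m_-\subset\mathfrak m_+,\qquad\|D|_{\mathfrak m_-}\|<1.$$
For $D\in\mathcal B$, the form
$$g_D(X+Y,X+Y)=\langle X,X\rangle+\langle Y,Y\rangle-2\langle X,DY\rangle \tag{7}$$
is positive semidefinite with kernel $\mathfrak k$. It is therefore the value at $o$ of an invariant metric.

These are exactly the invariant metrics for which each field $U\in\mathfrak g_+\cup\mathfrak g_-$ has constant squared length $\langle U,U\rangle$. Indeed, such a metric has the form (7) at $o$. Its kernel $\mathfrak k$ forces $DZ_-=Z_+$ and $D^*Z_+=Z_-$, and positivity gives the norm bound.

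Put $\xi_{X+Y}=X-Y$, viewed as a 1-form. Then $\xi_U(U)=Q(U,U)$ is constant, so $\iota_Ud\xi_U=0$. Thus $d\xi_U(V,W)$ is totally skew in $U,V,W\in\mathfrak g$, and it vanishes wherever $W$ does. It defines an invariant 3-form $H_D$ with $\iota_UH_D=d\xi_U$.

This form is closed, since $\iota_UdH_D=-d\iota_UH_D=0$, and its level is $Q$. By (3), $\mathfrak g_\pm$ consists of $\nabla^\pm$-parallel fields.

### 3.2 Curvature and existence

By (2), $R^+(A,B,C,E)=0$ whenever $C$ or $E$ lies in $\mathfrak g_+$, or $A$ or $B$ lies in $\mathfrak g_-$. In particular,
$$\mathrm{Rc}^+(\cdot,X)=0=\mathrm{Rc}^+(Y,\cdot).$$

Let $u_{XY}=g_D(X,Y)$. Cartan's formula gives $du_{XY}=-H(X,Y,\cdot)$, so $\nabla^+_XY=-du_{XY}$. At $o$,
$$du_{XY}(X'+Y')=-\langle X',[X,DY]\rangle-\langle Y',[Y,D^*X]\rangle. \tag{8}$$
We also have $H(X,Y,Y')=g(X,[Y,Y'])$ and
$$g(\nabla^+_X\nabla^+_{X'}Y,Y')=H([X,X'],Y,Y')-g(du_{X'Y},du_{XY'}).$$
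It follows that
$$R^+(X,X',Y,Y')=g([X,X'],[Y,Y'])+g(du_{XY},du_{X'Y'})-g(du_{X'Y},du_{XY'}). \tag{9}$$

Choose orthonormal systems $X_j\in\mathfrak m_+$ and $Y_j\in\mathfrak m_-$ with $DY_j=\lambda_jX_j$, such that $D$ vanishes on the complement of the $Y_j$ in $\mathfrak m_-$. Then $T_oM$ is the orthogonal sum of the planes $\mathrm{span}(X_j,Y_j)$ and of lines spanned by elements of $\mathfrak g_+$ or $\mathfrak g_-$. On the $j$-th plane the inverse Gram matrix is
$$\frac1{1-\lambda_j^2}\begin{pmatrix}1&\lambda_j\\ \lambda_j&1\end{pmatrix}.$$
By (8), $du_{X_jY_j}=0$ at $o$. Taking the trace of (9) therefore gives, at $o$,
$$\mathrm{Rc}^+(X,Y)=\sum_j\frac{\lambda_j}{1-\lambda_j^2}\Big(\langle[X,X_j],D[Y,Y_j]\rangle+g(du_{X_jY},du_{XY_j})\Big). \tag{10}$$

So $(g_D,H_D)$ is BRF exactly when (10) vanishes. It vanishes when $D|_{\mathfrak m_-}=0$. This defines the canonical pair and proves part 1.

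### 3.3 The converse

First let $(g,H)$ be an invariant BRF pair on $G/K$. Let $\mathfrak p_\pm$ be the space of $\nabla^\pm$-parallel fields. By (3), these fields preserve $(g,H)$, so $\mathfrak p_\pm$ are Lie algebras, and $[\mathfrak p_+,\mathfrak p_-]=0$. Also $\mathfrak p_+\cap\mathfrak p_-=0$, because $b_1=0$.

For $U\in\mathfrak g$, Lemma 1 shows that $\xi_U$ is Killing and $dU=\iota_{\xi_U}H$. By (3), $\frac12(U\pm\xi_U)\in\mathfrak p_\pm$. Hence $\mathfrak g\subset\mathfrak p_+\oplus\mathfrak p_-$.

Let $\hat{\mathfrak g}_\pm$ be the two projections of $\mathfrak g$. They are quotients of $\mathfrak g$, of dimension at most $\dim M$. Their sum contains $\mathfrak g$ and generates a compact semisimple group $\hat G$ preserving the pair. Its isotropy group $\hat K$ is connected, since $K$ is connected and so the covering $\hat G/\hat K^0\to G/K$ has a section.

For $\hat G$ we have $\xi_{X+Y}=X-Y$. So the level is $|X|_g^2-|Y|_g^2$, which is nondegenerate. By §3.1 the pair is some $(g_D,H_D)$ on $\hat G/\hat K$.

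Now take any homogeneous BRF manifold. As $\mathrm{Rc}=\frac14H^2\ge0$, its universal cover is $\mathbb R^k\times M$ with $M$ compact. For $V$ tangent to $\mathbb R^k$ we have $|\iota_VH|^2=4\mathrm{Rc}(V,V)=0$. So the closed form $H$ is pulled back from $M$.

The identity component of $\mathrm{Aut}(M,g,H)$ is compact and transitive. Since $M$ is simply connected, its semisimple part is transitive, with connected isotropy. The first case applies. ∎

## 4. Proof of Theorem B

Call a subalgebra $\mathfrak l\supset\mathfrak k$ *null* if $Q|_{\mathfrak l\times\mathfrak l}=0$, and *essential* if $[\mathfrak l,\mathfrak l]\not\subset\mathfrak k$. An essential null subalgebra may be replaced by $\mathfrak k+[\mathfrak l,\mathfrak l]$. This is again essential and null, and it is the Lie algebra of a closed subgroup $L$.

By Section 2, $a$ is pulled back from $G/L$ exactly when $\mathfrak l$ is null. So **(c) says that there is no essential null subalgebra.**

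### 4.1 (b) implies (a) and (c)

Write $H=H_0+db$ with $b$ invariant and $\dot b=-d^*H$. On invariant tensors,
$$\delta S=-\langle F,\delta g\rangle-\tfrac12\langle d^*H,\delta b\rangle.$$
So along the flow
$$\dot S=\tfrac12(|\dot g|^2+|\dot b|^2)=2|\mathrm{Rc}^+|^2. \tag{11}$$
If $S$ is bounded, then $|\dot g|+|\dot b|$ is integrable on finite intervals. Hence $g$ and $b$ have limits, the limit of $g$ is positive definite, and the flow continues (as in [FLS1]). This gives (a).

If (c) fails, pull $H$ back from $G/L$, and scale a normal metric by $\varepsilon$ along the fibres $L/K$. Then $|H|$ is independent of $\varepsilon$, while $\mathrm{scal}=\varepsilon^{-1}\mathrm{scal}(L/K)+O(1)$ by [Be, 9.70]. Since $L/K$ is not a torus, $\mathrm{scal}(L/K)>0$. So (b) fails.

### 4.2 (c) implies (b)

Fix an invariant inner product on $\mathfrak g$. At $o$, an invariant metric is a semidefinite form on $\mathfrak g$. Take an orthonormal eigenbasis $e_i$ with eigenvalues
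$$0=x_1=\dots=x_d<x_{d+1}\le x_{d+2}\le\cdots,\qquad d=\dim\mathfrak k.$$
Put $c_{ijk}=\langle[e_i,e_j],e_k\rangle$. By $K$-invariance, if $i\le d$ and $c_{ijk}\neq0$, then $x_j=x_k$.

The formula [Be, 7.39] reads
$$\mathrm{scal}=\frac12\sum_{i>d}\sum_{j,k}\frac{c_{ijk}^2}{x_i}-\frac14\sum_{i,j,k>d}\frac{c_{ijk}^2x_k}{x_ix_j}.$$
Regrouping,
$$\mathrm{scal}=\frac12\sum_{\substack{i<j<k\\ j>d}}c_{ijk}^2\frac{2x_j+2x_k-x_i}{x_jx_k}-\frac12\sum_{d<i<j<k}c_{ijk}^2\frac{(x_k-x_j)^2}{x_ix_jx_k}. \tag{12}$$
Each term of the first sum lies between $0$ and $4c_{ijk}^2/x_j$.

Suppose $S\to\infty$ along a sequence of invariant pairs in $a$. We pass to subsequences freely. In particular, we assume that the bases converge, and that the eigenvalue ratios used below converge in $[0,\infty]$. The letter $C$ denotes constants independent of the term of the sequence.

Define
$$\frac1\tau=\max_{i<j<k,\ j>d}\frac{c_{ijk}^2}{x_j},\qquad y_i=\frac{x_i}\tau.$$
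Since $0<S\le\mathrm{scal}\le C/\tau$, we have $\tau\to0$ and $|H|^2\le C/\tau$. Each term of the second sum in (12) is also at most $C/\tau$. So for $i<j<k$ with $k>d$,
$$c_{ijk}^2\le y_j,\qquad\text{and}\qquad c_{ijk}^2\,y_k\le Cy_iy_j\ \text{ if } y_k\ge2y_j. \tag{13}$$

**Step 1: the directions with bounded $y_i$ converge to an essential subalgebra.**

We may assume the maximum is attained at fixed indices $p<q<r$. Put $\eta=y_q=c_{pqr}^2$, which is bounded above. Let $I=\{i:y_i=O(\eta)\}$. By (13), $r\in I$.

For $i<j$ in $I$ and $k\notin I$, (13) gives $c_{ijk}^2=o(\eta)$, and $c_{ijk}=0$ if $i\le d$. Hence $W=\mathrm{span}\{e_i:i\in I\}$ converges to a subalgebra $\mathfrak l\supset\mathfrak k$.

Suppose $\eta\to0$. Consider the analytic function on the Grassmannian
$$f(W)=\sum_{i<j<k\text{ in }I}c_{ijk}^2,$$
which measures the restriction of the Cartan form to $W$. Let $f_0$ be the constant contribution of $\mathfrak k$. By (13), $\eta\le f(W)-f_0\le C\eta$. In particular $f(\mathfrak l)=f_0$.

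Rotating $e_m$, $m\in I$, towards $e_k$, $k\notin I$, changes $f$ at the rate $2\sum_{i<j\text{ in }I}c_{ijm}c_{ijk}$. The terms with $i\le d$ vanish, and the others are $O(\sqrt\eta)\,o(\sqrt\eta)$. So $|\nabla f(W)|=o\big(f(W)-f(\mathfrak l)\big)$, contradicting the Łojasiewicz inequality.

Thus $\eta$ is bounded away from zero. Then $I=\{i:y_i=O(1)\}$, and $c_{pqr}$ has a nonzero limit. As $r>d$, the subalgebra $\mathfrak l$ is essential.

**Step 2: $\mathfrak k+[\mathfrak l,\mathfrak l]$ is null.**

In the basis $v_i=e_i/\sqrt{1+y_i}$, the squared structure constants are
$$c_{ijk}^2\,\frac{1+y_k}{(1+y_i)(1+y_j)}.$$
They are bounded. This is clear if $y_k\le2\max(y_i,y_j)$, and follows from (13) otherwise. So the structure constants converge to those of a Lie algebra $\mathfrak g_\infty$. The limits of the $v_i$ in $\mathfrak g$ define a homomorphism $\mathfrak g_\infty\to\mathfrak g$ with image $\mathfrak l$.

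By Levi's theorem, any triple $(E_\alpha)$ in $\mathfrak l$ lifts to $\mathfrak g_\infty$. By Lemma 2, it is then a limit of triples $(E'_\alpha)$ in $\mathfrak g$ whose coordinates in the bases $v_i$ are bounded. At $o$ we have $|v_i|_g^2\le\tau$. So (6) gives
$$|Q(E'_1,E'_1)|\le C|H|\tau^{3/2}\le C\tau\to0.$$

Thus $Q$ vanishes on every triple in $\mathfrak l$, hence on every simple ideal of $\mathfrak l$. By invariance, $Q([\mathfrak l,\mathfrak l],\mathfrak l)=0$. So $\mathfrak k+[\mathfrak l,\mathfrak l]$ is essential and null, and (c) fails.

### 4.3 (a) implies (c) in nondegenerate classes

We first show that the flow preserves the family $(g_D,H_D)$, and acts on it by
$$\langle X,\dot DY\rangle=\mathrm{Rc}^+(X,Y)(o).$$
Recall that $\mathrm{Rc}^+(\cdot,X)=0=\mathrm{Rc}^+(Y,\cdot)$ and that $Z_+(o)=-Z_-(o)$ for $Z\in\mathfrak k$. So this $\dot D$ is tangent to $\mathcal B$ and gives $\dot g=-2F$. With (2), the same vanishing gives
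$$\iota_Xd^*H=\dot g(X,\cdot),\qquad \iota_Yd^*H=-\dot g(Y,\cdot).$$
Hence $\dot\xi_U=\iota_Ud^*H$, and $\iota_U\dot H=d\iota_Ud^*H=-\iota_Udd^*H$, as required.

Now suppose that $\mathfrak l=\mathfrak k+[\mathfrak l,\mathfrak l]$ is essential and null. Its projections onto $\mathfrak l_\pm\subset\mathfrak g_\pm$ induce the same inner product $(\cdot,\cdot)$ on $\mathfrak l$. Write $\mathfrak l=\mathfrak k\oplus\mathfrak n$ orthogonally.

Let $\Lambda$ be a symmetric $K$-equivariant endomorphism of $\mathfrak n$ with $\|\Lambda\|<1$, extended by the identity on $\mathfrak k$. Define $D\in\mathcal B$ by $Dw_-=(\Lambda w)_+$ for $w\in\mathfrak l$, and $D=0$ on $\mathfrak l_-^\perp$. We claim that the flow preserves this subfamily too.

Take an orthonormal eigenbasis $w_j$ of $\mathfrak l$, with eigenvalues $\lambda_j$. Put $X_j=(w_j)_+$, $Y_j=(w_j)_-$ and, in this subsection, $c_{ijk}=([w_i,w_j],w_k)$.

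If $X\perp\mathfrak l_+$, then $[X,X_j]\perp\mathfrak l_+$. By (8), $du_{XY_j}$ is dual to a vector in $\mathfrak l_+^\perp$, and $du_{X_jY}$ vanishes on $\mathfrak l_+^\perp$. So (10) vanishes. The same holds if $Y\perp\mathfrak l_-$.

For $w_i,w_m\in\mathfrak n$, the values of $du_{X_jY_m}$ and $du_{X_iY_j}$ on $(X_k,Y_k)$ are $c_{mjk}(\lambda_m,-\lambda_j)$ and $c_{ijk}(-\lambda_j,\lambda_i)$. Substituting in (10) and symmetrizing in $j,k\in\mathfrak n$ gives
$$\mathrm{Rc}^+(X_i,Y_m)=\sum_{j\in\mathfrak n,\,k\in\mathfrak k}c_{ijk}c_{mjk}\lambda_j+\sum_{j,k\in\mathfrak n}c_{ijk}c_{mjk}\frac{\lambda_j\lambda_k(1+\lambda_i\lambda_m)-\frac12(\lambda_j^2+\lambda_k^2)(\lambda_i+\lambda_m)}{(1-\lambda_j^2)(1-\lambda_k^2)}.$$
This is symmetric in $i,m$. So the flow is tangent to the subfamily. The subfamily is closed in the space of invariant pairs, and the claim follows.

Suppose that $\lambda=\lambda_i>0$ is the smallest eigenvalue. For $m=i$, the fraction equals
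$$\frac{(\lambda_j-\lambda\lambda_k)(\lambda_k-\lambda\lambda_j)}{(1-\lambda_j^2)(1-\lambda_k^2)}\ge\frac{\lambda^2}{(1+\lambda_j)(1+\lambda_k)}\ge\frac{\lambda^2}4.$$
Hence $(\dot\Lambda w_i,w_i)\ge\frac14\lambda^2\sum_{j\in\mathfrak n}|[w_i,w_j]|^2$.

A vector of $\mathfrak n$ that commutes with $\mathfrak n$ also commutes with $\mathfrak k$, by invariance of the inner product. It is then orthogonal to both $[\mathfrak l,\mathfrak l]$ and $\mathfrak k$, so it is zero. Therefore the locally Lipschitz function $\lambda(t)$ satisfies $\dot\lambda\ge\kappa\lambda^2$ almost everywhere, for a constant $\kappa>0$.

Since $\lambda<1$, the flow starting at $\Lambda=\varepsilon\,\mathrm{Id}$ becomes singular in finite time, for every $\varepsilon\in(0,1)$. So (a) fails, even for data arbitrarily close to the canonical pair.

### 4.4 (a) fails in degenerate classes

Let $\mathfrak g_0=\ker Q\ne0$. This ideal is not contained in $\mathfrak k$, so $\mathfrak k+\mathfrak g_0$ is essential and null.

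Let $\mathfrak t$ be a maximal abelian subspace of $\{U\in\mathfrak k^\perp:[\mathfrak k,U]=0\}$, and put $\mathfrak q=(\mathfrak k\oplus\mathfrak t)^\perp$. Then $\mathfrak k\oplus\mathfrak t$ fixes no nonzero vector of $\mathfrak q$.

The group $T=\exp\mathfrak t$ acts on $M$ on the right, and the flow preserves $T$-invariance. It normalizes $\mathfrak k+\mathfrak g_0$. So the construction in §4.1, with $H$ averaged over $\overline T$, shows that $S$ is unbounded on the $G\times T$-invariant pairs in $a$. By (11), a finite-time singularity then follows from the next claim.

**Claim.** There is $c>0$ such that $|\mathrm{Rc}^+|\ge cS$ for all $G\times T$-invariant pairs in $a$ with $S$ sufficiently large.

Suppose instead that $S\to\infty$ and $|\mathrm{Rc}^+|=o(S)$ along a sequence. Apply §4.2, with eigenbases adapted to $\mathfrak k\oplus\mathfrak t\oplus\mathfrak q$, to obtain $\tau$, $y_i$ and $\mathfrak l$.

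*The rescaled pairs have a BRF limit.* The algebra $\mathfrak k\oplus\mathfrak t$ preserves each eigenspace in $\mathfrak q$ and has no fixed vector there. So for $e_j\in\mathfrak q$, some $c_{ijk}$ with $y_k=y_j$ is bounded away from zero. By (13), $y_j$ is bounded away from zero.

Write the Lie algebra of $G\times T$ as
$$\mathfrak g\oplus\mathfrak t'=\mathfrak h\oplus\mathfrak t'\oplus\mathfrak q,$$
where $\mathfrak t'$ is a central copy of $\mathfrak t$ and $\mathfrak h\cong\mathfrak k\oplus\mathfrak t$ is the isotropy algebra. Use a fixed basis of $\mathfrak h$, and the $g/\tau$-orthonormal bases $e_i/\sqrt{y_i}$ of $\mathfrak t'$ and $\mathfrak q$.

The structure constants are bounded, by (13) and the lower bound just proved. The components of $H/\tau$ are bounded too. In the limit we get a Lie algebra $\mathfrak a=\mathfrak h\oplus\mathfrak t'\oplus\mathfrak q$, acting transitively on a germ of a locally homogeneous pair $(M_\infty,g_\infty,H_\infty)$. This pair is BRF, because $\mathrm{Rc}^+$ is polynomial in these data and $\tau|\mathrm{Rc}^+|\to0$.

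*$H_\infty$ vanishes on all triples of $\mathfrak a$.* By Lemma 2 and (6), its value on a triple is a limit of numbers $-Q(E_1,E_1)/\tau$, for triples in $\mathfrak g$. There are finitely many conjugacy classes of triples in $\mathfrak g$, and $\tau\to0$. So these numbers are eventually zero.

*$H_\infty=0$.* The representation of $\mathfrak h$ on $\mathfrak q$ is unchanged in the limit. So $\mathfrak h$ is self-normalizing in $\mathfrak a/\mathfrak t'$, and it generates a closed subgroup of the simply connected group. Let $B$ be the quotient. Locally, $M_\infty\to B$ is a Riemannian submersion with flat totally geodesic fibres.

In terms of O'Neill's tensor $A$,
$$\mathrm{Rc}_B(V,V)=\tfrac14|\iota_VH_\infty|^2+2|A_V|^2.$$
Thus $B=B_0\times\mathbb R^k$ with $B_0$ compact, and $A_V$ and $\iota_VH_\infty$ vanish for $V$ tangent to $\mathbb R^k$. So $M_\infty=M'\times\mathbb R^k$ locally, with $H_\infty$ pulled back from $M'$.

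By Levi's theorem, $\mathfrak a$ has a compact semisimple subalgebra $\mathfrak s$ that is transitive on the simply connected space $B_0$. After conjugation, $\mathfrak s$ fixes the base point of $\mathbb R^k$. Then $\mathfrak s\oplus\mathfrak t'$ is transitive on $M'$.

A covector on $M'$ annihilating the $\mathfrak s$-orbit extends to a closed invariant 1-form. This form is coclosed by unimodularity and has constant length. By Bochner's formula it is parallel and its contraction with $H_\infty$ is zero. So the $\mathfrak s$-orbit $M''$ is a local factor carrying $H_\infty$, and it is BRF.

View $H_\infty$ as a 3-cocycle on $\mathfrak s$. It vanishes on all triples, and $H^3(\mathfrak s)$ is spanned by Cartan forms, so $H_\infty=d\beta$. We may take $\beta$ invariant under the isotropy algebra. For $Z$ in that algebra, $\iota_Z\beta$ is a closed 1-cochain on $\mathfrak s$, hence zero. So $\beta$ is an invariant 2-form on $M''$. Invariant vector fields on $M''$ are divergence free, and therefore
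$$|H_\infty|^2=3\langle d^*H_\infty,\beta\rangle=0.$$

*The contradiction.* Now $M_\infty$ is Ricci flat. Its vertical Ricci curvature forces $A=0$. So $B$ is Ricci flat, hence Euclidean by [AK].

As in Step 2, there is a homomorphism $\mathfrak a/\mathfrak t'\to\mathfrak g$ whose image contains $\mathfrak l$. So $[\mathfrak l,\mathfrak l]$ lifts to $\mathfrak a/\mathfrak t'$. This compact semisimple algebra fixes a point of $B$, so it embeds in $\mathfrak h\cong\mathfrak k\oplus\mathfrak t$. Then $\dim[\mathfrak l,\mathfrak l]\le\dim[\mathfrak k,\mathfrak k]$, which is impossible because $\mathfrak l$ is essential.

This proves the claim, and with it the equivalence of (a), (b) and (c).

### 4.5 Convergence

Assume that $\mathfrak k$ is the only null subalgebra. For an orthonormal basis $U_\alpha$ of $\mathfrak g$, the function
$$\mathcal E=\sum_\alpha\big(|U_\alpha|_g^2+|\xi_{U_\alpha}|_g^2\big)$$
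is constant on $M$. Along the flow, $\dot\xi_U-\iota_Ud^*H$ is closed. It is therefore exact, and $L^2$-orthogonal to $\xi_U$. So $\dot{\mathcal E}$ is the average over $M$ of
$$-2\sum_\alpha\big(F(U_\alpha,U_\alpha)-F(\xi_{U_\alpha},\xi_{U_\alpha})-d^*H(U_\alpha,\xi_{U_\alpha})\big).$$
By Lemma 1, $\dot{\mathcal E}\le0$. Hence $g$ is bounded above. By (5), the components of $H$ are bounded.

Suppose that $x=x_{d+1}\to0$ along a sequence of times. Pass to a subsequence and put $I=\{i:x_i=O(x)\}$. Since $\mathrm{scal}\ge S(0)$, the terms of the second sum in (12) are $O(1/x)$. So $c_{ijk}^2=O(x/x_k)\to0$ for $i,j\in I$ and $k\notin I$.

Thus $W=\mathrm{span}\{e_i:i\in I\}$ converges to a subalgebra strictly containing $\mathfrak k$. For unit vectors $U\in W$, evaluating at $o$ gives $|Q(U,U)|\le|\xi_U|_g|U|_g\to0$. So this subalgebra is null, a contradiction.

The solution therefore stays in a compact set of pairs. There, both its speed and the Euclidean gradient of the analytic function $S$ are at most $C|\mathrm{Rc}^+|$. Let $S_\infty=\lim S$. Near an accumulation point, (11) and the Łojasiewicz inequality bound the speed by $-C\frac d{dt}(S_\infty-S)^{1-\theta}$. So the trajectory has finite length and converges. By (11) its limit is BRF. ∎

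## 5. Proof of Corollary C

Take an invariant BRF pair. In §3.3 we have $\dim\hat{\mathfrak g}_\pm\le\dim M<\dim\mathfrak g$. So each projection $\mathfrak g\to\hat{\mathfrak g}_\pm$ kills a simple factor. They kill different factors, since $\mathfrak g\subset\hat{\mathfrak g}$. Hence $\hat{\mathfrak g}=\mathfrak g$, the class is nondegenerate, and the pair is some $(g_D,H_D)$. With Theorem A, this proves the first statement.

Since $\mathfrak k\neq0$, we have $b_3\le1$. So if one class is nondegenerate, every nonzero class is. If $\mathfrak m_+$ and $\mathfrak m_-$ have no common summand, then $\mathcal B$ is a point, which gives uniqueness.

A null subalgebra $\mathfrak k\oplus\mathfrak n$ would embed $\mathfrak n$ in both $\mathfrak m_+$ and $\mathfrak m_-$. So $\mathfrak k$ is the only one, and every flow converges by Theorem B. Maximality of $S$ follows from (11). ∎

## 6. Proof of Theorem D

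Consider the canonical pair on $M=(G_+\times G_-)/K$. Let $\mathcal P\subset TM$ be the $\nabla^+$-parallel subbundle spanned by $\mathfrak g_+$. Its orthogonal complement has fibre $\mathfrak m_-$ at $o$.

Let $K$ act on $V=\mathfrak g_+\oplus\mathfrak m_-$ *trivially* on $\mathfrak g_+$ and by $\mathrm{Ad}$ on $\mathfrak m_-$. For $\gamma\in G$, define the isometry
$$\psi_\gamma:V\to T_{\gamma o}M,\qquad\psi_\gamma(X+Y)=X(\gamma o)+\gamma_*(Y(o)).$$
Since $\psi_{\gamma k}=\psi_\gamma\circ k$, every $K$-invariant tensor on $V$ defines a tensor field on $M$. Let $\varphi_\pm=\langle[\cdot,\cdot],\cdot\rangle$ be the Cartan forms of $\mathfrak g_\pm$, viewed as forms on $V$.

**Lemma 3.**

1. The tensor fields defined by $K$-invariant tensors on $V$ are $\nabla^+$-parallel.
2. Let $J$ be a $K$-invariant orthogonal complex structure on $V$ such that $\varphi_+$ and $\varphi_-$ vanish on $V^{1,0}$. Then $J$ is integrable on $M$, and $(g,J)$ is pluriclosed with Bismut connection $\nabla^+$.
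3. If $\mathfrak k$ acts faithfully on $\mathfrak m_+$ and nontrivially on $\mathfrak m_-$, then $\nabla^+$ is not flat.

*Proof.* (1) These fields are sums of products of parallel fields from $\mathfrak g_+$ and $G$-invariant tensors on $\mathcal P^\perp$. By (3), $\nabla^+_U-\mathcal L_U$ is the endomorphism $\nabla^-U$.

This endomorphism is zero for $U\in\mathfrak g_-$. For $U=X\in\mathfrak m_+$ it vanishes on $\mathcal P_o^\perp$, because $\nabla^-_YX=-du_{XY}=0$ at $o$ for $Y\in\mathfrak m_-$, by (8). Since $\mathfrak m_+\oplus\mathfrak g_-$ spans $T_oM$, the invariant tensors on $\mathcal P^\perp$ are parallel.

(2) From §§3.1–3.2,
$$H(X,X',\cdot)=-[X,X'],\qquad H(Y,Y',\cdot)=[Y,Y'].$$
So, for a basis $Z_\alpha$ of $\mathfrak k_-$,
$$\psi_\gamma^*H=-\varphi_++\varphi_-+\sum_\alpha\theta_\alpha\wedge\omega_\alpha,\qquad\omega_\alpha=\langle[Z_\alpha,\cdot],\cdot\rangle|_{\mathfrak m_-},$$
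where the $\theta_\alpha\in\mathfrak g_+^*$ depend on $\gamma$. Each $\omega_\alpha$ has type $(1,1)$, because $J$ commutes with $\mathfrak k$. Hence $H^{3,0}=0$.

As $J$ is parallel, $(1,0)$-fields satisfy $g([A,B],C)=-H(A,B,C)=0$. So $J$ is integrable. The Hermitian connection $\nabla^+$ has closed skew torsion, which proves the rest.

(3) For $X,X'\in\mathfrak m_+$ and $Y,Y'\in\mathfrak m_-$, formulas (8) and (9) give
$$R^+(X,X',Y,Y')=-\langle[X,X'],D[Y,Y']\rangle$$
at $o$. By the hypotheses, the $\mathfrak k_+$-components of the $[X,X']$ span $\mathfrak k_+$, and some $[Y,Y']$ has a nonzero $\mathfrak k_-$-component. ∎

### Strong HKT manifolds

Use the inner product $-\mathrm{tr}(XY)$ on both factors, and embed $SU(q)$ as the lower right block in each. For $n\ge3$, the orthogonal complement of $\mathfrak{su}(n-2)$ in $\mathfrak{su}(n)$ is
$$\mathfrak v_n=\mathbb RA_0\oplus\mathfrak{su}(2)\oplus\mathfrak f.$$
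Here $\mathfrak f$ consists of the off-diagonal blocks, and $A_0$ spans the centre of $\mathfrak s(\mathfrak u(2)\oplus\mathfrak u(n-2))$.

Let $A_1,A_2,A_3\in\mathfrak{su}(2)$ be the standard quaternion units, and scale $A_0$ to have the same length. Define $J_\alpha$ to be $\mathrm{ad}A_\alpha$ on $\mathfrak f$, and left multiplication by $A_\alpha$ on $\mathbb RA_0\oplus\mathfrak{su}(2)\cong\mathbb H$, where $A_0\leftrightarrow1$. These three complex structures are orthogonal and $SU(n-2)$-invariant, and they satisfy the quaternion relations.

Since
$$\mathfrak g_+=\mathfrak v_{2p+1}\oplus\mathfrak v_{2p-1}\oplus\dots\oplus\mathfrak v_3,\qquad\mathfrak m_-=\mathfrak v_{q+2},$$
we obtain $K$-invariant structures $J_1,J_2,J_3$ on $V$.

We check the hypothesis of Lemma 3(2). The space $\mathfrak v_n^{1,0}$ is spanned by $A_0-iA_\alpha$ and the positive eigenspaces of $-i\,\mathrm{ad}A_\alpha$. Number the summands of $\mathfrak g_+$ in the order written, and put $A=\sum_j\varepsilon^jA_\alpha^{(j)}$ with $\varepsilon>0$ small.

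Each $A^{(j)}_\alpha$ commutes with the later summands. So $\mathfrak g_+^{1,0}$ is spanned by an abelian subspace of $\ker\mathrm{ad}A$ and by eigenvectors of $-i\,\mathrm{ad}A$ with positive eigenvalues. The invariant form $\varphi_+$ therefore vanishes on it. The same argument applies to $\varphi_-$. By Lemma 3, $M_{p,q}$ is strong HKT and not Bismut flat.

The homotopy sequence shows that $M_{p,q}$ is 2-connected. So a product homotopy equivalent to it has no compact hyperkähler factor of positive dimension. Its rational homotopy has generators in degrees
$$3,5,\dots,4p+1\qquad\text{and}\qquad2q+1,\ 2q+3.$$
Degree 3 occurs once, degree 5 occurs, and degree $2q+1$ occurs twice. A compact simply connected group with the first two properties is some $SU(n)$, and $SU(n)$ has no repeated degree. This proves part 1.

### BHE manifolds

Let $G_+=SU(2)$, and let $G_-$ be a nontrivial product of copies of $SU(2)^2$, $SU(3)$ and $Sp(2)$. Then $G_-$ has even rank, and $\dim G_-$ can be any even number $\ge6$.

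Fix maximal tori and positive roots. Let $K$ be a circle in the product of the tori, generated by $Z_++Z_-$ with $Z_\pm\ne0$ and $\sum_{\alpha>0}\alpha(Z_-)=0$. Scale the metrics so that $|Z_+|=|Z_-|$.

Define $J$ on the root spaces by the positive roots. On the toral part of $V$, which has even dimension, take any orthogonal complex structure. Then $V^{1,0}$ lies in a sum of Borel subalgebras, on which the Cartan forms vanish. So Lemma 3 applies.

The circle $K$ preserves the complex volume form of $V$. By Lemma 3(1), the Bismut holonomy lies in $SU(n)$, so the structure is BHE. It is not flat by Lemma 3(3). Finally, $M$ is simply connected, and $2n=\dim G_-+2$ takes every even value $\ge8$. ∎

## References

- [AK] D. Alekseevskii, B. Kimel'fel'd, *Structure of homogeneous Riemannian spaces with zero Ricci curvature*, Funct. Anal. Appl. 9 (1975).
- [Be] A. Besse, *Einstein Manifolds*, Springer, 1987.
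- [Bö] C. Böhm, *Homogeneous Einstein metrics and simplicial complexes*, J. Differential Geom. 67 (2004).
- [BFGV] B. Brienza, A. Fino, G. Grantcharov, M. Verbitsky, *On the structure of compact strong HKT manifolds*, 2025.
- [CG] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971).
- [CYCN] Z. Chen, J. Yu, H. Chen, J. Ni, *Generalized scalar curvature and Ricci flow on compact Lie groups*, arXiv:2610.03795.
- [FLS1] E. Fusi, R. Lafuente, J. Stanfield, *The homogeneous generalized Ricci flow*, arXiv:2404.15749.
- [FLS2] E. Fusi, R. Lafuente, J. Stanfield, *Homogeneous generalized Ricci flows II*, arXiv:2608.25619.
- [GeS] G. Georgiou, K. Sfetsos, *Integrable flows between exact CFTs*, JHEP 11 (2017).
- [GMM] E. Guadagnini, M. Martellini, M. Mintchev, *Scale invariant sigma models on homogeneous spaces*, Phys. Lett. B 194 (1987).
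- [GS] M. Garcia-Fernandez, J. Streets, *Generalized Ricci Flow*, AMS, 2021.
- [Gu] V. Gutiérrez, *Generalized Ricci flow on aligned homogeneous spaces*, arXiv:2401.03332.
- [HE] *On homogeneous HKT manifolds and the Einstein condition*, arXiv:2604.22404.
- [J] D. Joyce, *Compact hypercomplex and quaternionic manifolds*, J. Differential Geom. 35 (1992).
- [KS] Y. Kazama, H. Suzuki, *New N=2 superconformal field theories and superstring compactification*, Nuclear Phys. B 321 (1989).
- [La] J. Lauret, *Compact homogeneous complex manifolds*, arXiv:2608.30747.
- [Ło] S. Łojasiewicz, *Une propriété topologique des sous-ensembles analytiques réels*, in Les Équations aux Dérivées Partielles, CNRS, 1963.
- [LW1] J. Lauret, C. Will, *Harmonic 3-forms on compact homogeneous spaces*, arXiv, October 2022.
- [LW2] J. Lauret, C. Will, *Bismut Ricci flat generalized metrics on compact homogeneous spaces (including a Corrigendum)*, arXiv:2301.02335.
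- [PR1] F. Podestà, A. Raffero, *Bismut Ricci flat manifolds with symmetries*, arXiv:2202.00417.
- [PR2] F. Podestà, A. Raffero, *Infinite families of homogeneous Bismut Ricci flat manifolds*, Commun. Contemp. Math.
- [PR3] F. Podestà, A. Raffero, *New inhomogeneous Bismut Hermitian-Einstein threefolds with large symmetry group*, arXiv:2610.37102.
- [Ri] R. Richardson, *A rigidity theorem for subalgebras of Lie and associative algebras*, Illinois J. Math. 11 (1967).
- [WZ] M. Wang, W. Ziller, *Existence and non-existence of homogeneous Einstein metrics*, Invent. Math. 84 (1986).
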